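\documentclass[11pt]{article}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=2.2em,label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\T}{\mathsf{T}}

\title{The maximum algebraic connectivity of a sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, for fixed $d\geqslant 2$, a graph with $n$ vertices and average degree at most $d$ has algebraic connectivity at most $\max\{\lfloor d/2\rfloor,\ d-2\sqrt{d-1}+o(1)\}$ as $n\to\infty$. The bound is asymptotically sharp for every integer $d$. For fixed $b$ and large $n$, we deduce that $K_{b,n-b}$ has the largest algebraic connectivity among graphs of its order and size if and only if $b\leqslant 7$.
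\end{abstract}

\section{Introduction}

Our graphs have no loops or multiple edges, and are finite unless stated otherwise. Let $\Gamma$ be a graph with $n$ vertices, and let
\[
        0=\mu_1\leqslant\mu_2\leqslant\cdots\leqslant\mu_n
\]
be the eigenvalues of its Laplacian matrix $L(\Gamma)$. Following Fiedler \cite{Fiedler}, we call $\mu_2=\mu_2(\Gamma)$ the \emph{algebraic connectivity} of $\Gamma$. Define
\[
        a(n,m):=\max\{\mu_2(\Gamma):\ \Gamma \text{ has $n$ vertices and at most $m$ edges}\}.
\]
Adding an edge never decreases $\mu_2$, so for $m\leqslant\binom n2$ one may equally ask for exactly $m$ edges.

Determining $a(n,m)$ amounts to finding the best-connected network that can be built with a given number of links. The problem has been studied in both graph theory and control theory; see, for example, \cite{BAHO,GB,K15,OFT}. When $m=dn/2$ with $d$ fixed, there are two competing constructions. The complete bipartite graph $K_{b,n-b}$ with $b=\lfloor d/2\rfloor$ has $\mu_2=b$. On the other hand, for every integer $d\geqslant 3$, Friedman's theorem \cite{Friedman} says that a random $d$-regular graph has $\mu_2\geqslant d-2\sqrt{d-1}-o(1)$ with probability tending to $1$. Kolokolnikov \cite{K15} considered both families and conjectured that $a(n,2(n-2))=2$. His conjecture was recently proved by Cioab\u{a}, Jayarajan, Kannan and Roy \cite{CJKR}. He also showed that, for small $d$, certain irregular graphs of bounded degree do better than regular ones \cite{K21}.

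The Alon--Boppana bound \cite{Nilli} gives $\mu_2\leqslant d-2\sqrt{d-1}+o(1)$ when the \emph{maximum} degree is at most $d$. As $K_{b,n-b}$ shows, it can fail when only the average degree is bounded. Its extensions to irregular graphs in \cite{Hoory,Jiang,WZ} concern the adjacency matrix or the normalised Laplacian, and assume that the average degree stays large when a ball is deleted. Those in \cite{BSS,ST,MTWZ} concern the ratio $\mu_n/\mu_2$. Our main theorem bounds $\mu_2$ itself, with no hypothesis other than the number of edges.

\begin{theorem}\label{thm:main}
Fix a real number $d\geqslant 2$. Let $\Gamma$ be a graph with $n$ vertices and average degree at most $d$. Then, as $n\to\infty$,
\[
        \mu_2(\Gamma)\leqslant
        \max\left\{\left\lfloor \frac d2\right\rfloor,\
        d-2\sqrt{d-1}+O\left(\sqrt{\frac{\log\log n}{\log n}}\right)\right\},
\]
where the implied constant depends only on $d$.
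\end{theorem}

Thus, for every integer $d\geqslant2$, one of the two constructions above is asymptotically optimal. Since the first term carries no error, the theorem also gives exact values.

\begin{corollary}\label{cor:main}
Fix integers $d\geqslant 2$ and $b\geqslant 1$. In \textup{(i)} and \textup{(ii)}, let $dn$ be even.
\begin{enumerate}
\item If $d\leqslant 12$ or $d=14$, then $a(n,dn/2)=\lfloor d/2\rfloor$ for all sufficiently large $n$.
\item If $d=13$ or $d\geqslant 15$, then $a(n,dn/2)\to d-2\sqrt{d-1}$ as $n\to\infty$.
\item For all sufficiently large $n$, we have $a(n,b(n-b))=b$ if $b\leqslant 7$, and $a(n,b(n-b))>b$ if $b\geqslant 8$.
\end{enumerate}
\end{corollary}

The case $b=2$ of (iii) is Kolokolnikov's conjecture for large $n$; the result of \cite{CJKR} also covers small orders, which ours does not. Theorem~\ref{thm:main} is sharp for many non-integer $d$ as well. For instance, if $1\leqslant b\leqslant 4$ and $\varepsilon>0$ are fixed and $n$ is large, then
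\[
        a(n,m)=b\qquad\text{whenever}\qquad b(n-b)\leqslant m\leqslant (b+1-\varepsilon)n,
\]
whereas $K_{b+1,n-b-1}$ has fewer than $(b+1)n$ edges and $\mu_2=b+1$. We do not determine the asymptotic value of $a(n,\lfloor dn/2\rfloor)$ for those non-integer $d$ with $d-2\sqrt{d-1}>\lfloor d/2\rfloor$.

Our method comes from the proof of Haemers' toughness conjecture by Greaves and Zhu \cite{GZ}. They delete a vertex cut $U$ and show that at most one component $H$ of $\Gamma-U$ sends fewer than $\mu_2|H|$ edges to $U$. They then take a Schur complement and estimate its terms one at a time using vertex degrees. If $U$ and all the components are small, their first step already shows that $\Gamma$ has at least about $\mu_2n$ edges, which explains the term $\lfloor d/2\rfloor$. To handle large components, we apply their first step to balls and iterate the Schur complement along non-backtracking walks. The passage to trees of walks is a familiar device in this subject \cite{Hoory,Jiang}, and the resulting recursion is the standard one for the Green function of a tree \cite{Aomoto}. The main new step is a way of turning its solution into a sharp count of edges.

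Section~\ref{sec:cuts} constructs the cut, computes the Schur complements and carries out this count. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:proof}.

\section{Vertex cuts and Schur complements}
\label{sec:cuts}

We write $M[S]$ for the principal submatrix of a matrix $M$ indexed by $S$, and $\mathbf 1$ for the all-ones vector. Recall that, for a graph $G$,
\[
        f^\T L(G)f=\sum_{xy\in E(G)}(f_x-f_y)^2 .
\]
Let $W\subseteq V(G)$. An \emph{$r$-ball} of $W$ is the set of vertices at distance at most $r$ from a given vertex in the induced subgraph $G[W]$. We call the pair $(G,W)$ \textbf{$(\mu,r)$-positive} if $L(G)[B]-\mu I$ is positive semidefinite for every $r$-ball $B$ of $W$. This property is preserved when $r$ is decreased or $W$ is replaced by a subset. The degree $\deg x$ of a vertex is always taken in $G$, not in $G[W]$.

We begin by finding a small set whose removal leaves a positive pair. The proof is that of the first part of \cite[Lemma 2.4]{GZ}, with arbitrary vectors in place of characteristic vectors.

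\begin{lemma}\label{lem:cut}
Let $\Gamma=(V,E)$ be a graph with $n$ vertices, average degree at most $d$ and algebraic connectivity $\mu_2$. Let $\Delta\geqslant 2$ and $r\geqslant 1$ be integers. Then there is a set $W\subseteq V$ of vertices of degree at most $\Delta$ such that $(\Gamma,W)$ is $(\mu_2,r)$-positive and
\[
        |V\setminus W|\leqslant dn/\Delta+\Delta^{r+2}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices of degree at most $\Delta$, so that $|V\setminus Z|\leqslant dn/\Delta$. If $(\Gamma,Z)$ is $(\mu_2,r)$-positive, take $W=Z$.

Otherwise, put $N=L(\Gamma)-\mu_2I$. There is a vector $f$ with $f^\T Nf<0$ that is supported on an $r$-ball $B$ of $Z$. Obtain $W$ from $Z$ by removing the $(r+1)$-ball with the same centre, which has at most $\Delta^{r+2}$ vertices. No edge joins $B$ to $W$.

Suppose that a vector $g$ supported on $W$ satisfies $g^\T Ng<0$. Since $f^\T Ng=0$, the quadratic form of $N$ is negative definite on the plane spanned by $f$ and $g$. This plane contains a non-zero vector orthogonal to $\mathbf 1$, contrary to the definition of $\mu_2$. Hence $N[W]$ is positive semidefinite, and the lemma follows.
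\end{proof}

The next lemma removes vertices of the least possible degree. It is here that the integrality of the degrees is used.

\begin{lemma}\label{lem:peel}
Let $(G,W)$ be $(\mu,r)$-positive with $r\geqslant 1$, and let $b$ be an integer with $b<\mu$. Put $X=\{x\in W:\deg x\leqslant b+1\}$. Then $(G-X,W\setminus X)$ is $(\mu,r-1)$-positive, and
\[
        |E(G)|=|E(G-X)|+(b+1)|X|.
\]
\end{lemma}

\begin{proof}
Each $x\in X$ satisfies $\deg x\geqslant\mu>b$. Hence $\deg x=b+1$ and $0\leqslant b+1-\mu<1$. Two adjacent vertices of $X$ would give the negative principal minor $(b+1-\mu)^2-1$ inside a $1$-ball. So $X$ is independent, and the count of edges follows.

Let $f$ be a vector on $V(G)\setminus X$ supported on an $(r-1)$-ball of $W\setminus X$. We must show that $f^\T(L(G-X)-\mu I)f\geqslant 0$. Taking absolute values of the entries does not increase this expression, so we may assume that $f$ is non-negative. Extend $f$ to a vector $F$ on $V(G)$ by putting $F_x=\sum_{y\sim x}f_y$ for $x\in X$. Then $F$ is supported on an $r$-ball of $W$, and
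\begin{align*}
        &F^\T(L(G)-\mu I)F-f^\T(L(G-X)-\mu I)f\\
        &\qquad=\sum_{x\in X}\Bigl((b+1-\mu)F_x^2-2F_x^2+\sum_{y\sim x}f_y^2\Bigr)\leqslant 0,
\end{align*}
because $\sum_{y\sim x}f_y^2\leqslant F_x^2$. The first quadratic form on the left is non-negative, and hence so is the second.
\end{proof}

We now take Schur complements. At the cost of a small decrease in $\mu$, they give an exact system of equations on $G[W]$.

\begin{lemma}\label{lem:schur}
Let $(G,W)$ be $(\mu,r)$-positive with $r\geqslant 1$, and suppose that every vertex of $W$ has degree at most $\Delta$, where $\Delta\geqslant1$. Put $\nu=\mu-2\Delta/r$. Then there are positive numbers $\gamma_x$, for $x\in W$, and $u_{xy}$, for ordered pairs of adjacent vertices of $W$, such that
\begin{equation}\label{eq:system}
        \deg x-\sum_{y\in W,\ y\sim x}u_{xy}=\nu+\gamma_x
        \qquad\text{and}\qquad
        \frac1{u_{yx}}=\gamma_x+u_{xy}.
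\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in W$ and $t\geqslant 0$. Let $T$ be the rooted tree whose vertices are the non-backtracking walks in $G[W]$ that start at $x$ and have length at most $t$, each walk being adjacent to its one-step extensions. Let $\pi(p)$ be the last vertex of the walk $p$. Let $M$ be the matrix indexed by $V(T)$ with diagonal entries $\deg\pi(p)$, with entries $-1$ on the edges of $T$, and with zeros elsewhere. We claim that
\begin{equation}\label{eq:tree}
        f^\T Mf\geqslant(\mu-\Delta/r)\|f\|^2\qquad\text{for all } f.
\end{equation}

Suppose first that $f$ is supported on a subtree of height less than $r$. Define $F_y=\bigl(\sum_{\pi(p)=y}f_p^2\bigr)^{1/2}$. Then $F$ is supported on an $r$-ball of $W$, and $\|F\|=\|f\|$. The edges $pq$ of $T$ that map onto a given edge $yz$ of $G[W]$ form a matching. By the Cauchy--Schwarz inequality, the sum of $f_pf_q$ over these edges is at most $F_yF_z$. Therefore
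\[
        f^\T Mf\geqslant F^\T L(G)F\geqslant\mu\|f\|^2 .
\]
For general $f$, we have $2\sum_{pq\in E(T)}|f_pf_q|\leqslant\Delta\|f\|^2$. Divide the edges of $T$ into $r$ classes according to their depth modulo $r$. Some class contributes at most $\Delta\|f\|^2/r$ to this sum, and deleting it splits $T$ into subtrees of height less than $r$. Applying the previous inequality on each subtree proves \eqref{eq:tree}.

By \eqref{eq:tree}, all eigenvalues of $M-\nu I$ are at least $\Delta/r$. Hence the Schur complement of any principal submatrix of $M-\nu I$ onto a single index is at least $\Delta/r$. Eliminate the vertices of $T$ from the leaves towards the root. Starting from $u^{(0)}_{yz}=0$, the pivots are given by the recursion
\[
        \frac{1}{u^{(j+1)}_{yz}}=\deg z-\nu-\sum_{z'\in W,\ z'\sim z,\ z'\neq y}u^{(j)}_{zz'},
\]
where the left-hand side is the pivot at a walk of length $t-j\geqslant1$ whose last step is from $y$ to $z$. The pivot at the root is $\deg x-\nu-\sum_y u^{(t)}_{xy}$.

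Since $x$ and $t$ were arbitrary, it follows that
\[
        0<u^{(j)}_{yz}\leqslant r/\Delta
        \qquad\text{and}\qquad
        \deg x-\nu-\sum_y u^{(j)}_{xy}\geqslant\Delta/r
\]
for all $j\geqslant1$, all $x\in W$ and all adjacent $y,z\in W$. By induction, $u^{(j)}_{yz}$ is non-decreasing in $j$, so it has a positive limit $u_{yz}$. The first equation in \eqref{eq:system} then defines a number $\gamma_x\geqslant\Delta/r$, and the second is the limit of the recursion.
\end{proof}

To count edges using \eqref{eq:system}, we let every edge send a charge to each of its ends in $W$. Fix real numbers $\nu$ and $c$ with
\begin{equation}\label{eq:c}
        \nu\geqslant 1
        \qquad\text{and}\qquad
        0<c\leqslant\min\{2\nu+2,\ \nu+2\sqrt\nu+2\}.
\end{equation}
Call a number $\gamma>0$ \emph{large} if $\nu+\gamma\geqslant c/2$, and \emph{small} otherwise. By \eqref{eq:c}, every small number is less than $1$. For $u\geqslant 0$, define
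\[
        w(\gamma,u)=
        \begin{cases}
        \dfrac{c(1-u)}{\nu+\gamma}&\text{if $\gamma$ is large},\\[3mm]
        2-\dfrac{2u}{2-\gamma}&\text{if $\gamma$ is small}.
        \end{cases}
\]
In both cases $w(\gamma,0)\leqslant 2$. The following inequality will bound the total charge sent by an edge with both ends in $W$.

\begin{lemma}\label{lem:edge}
Suppose that \eqref{eq:c} holds. Let $u,v>0$ satisfy $uv<1$, and put $\gamma=1/v-u$ and $\gamma'=1/u-v$. Then
\[
        w(\gamma,u)+w(\gamma',v)\leqslant 2 .
\]
\end{lemma}

\begin{proof}
Suppose first that $\gamma$ and $\gamma'$ are both small. Then $0<2-\gamma=2-1/v+u\leqslant u+v$, and likewise $0<2-\gamma'\leqslant u+v$. Hence
\[
        \frac{u}{2-\gamma}+\frac{v}{2-\gamma'}\geqslant 1,
\]
as required.

Next, we show that
\begin{equation}\label{eq:mixed}
        \frac{c(1-v)}{\nu+\gamma'}\leqslant\frac{2u}{2-\gamma}
        \qquad\text{whenever }\gamma\leqslant 1 .
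\end{equation}
This is clear if $v\geqslant 1$, so suppose that $z:=1/v>1$. We have $u=z-\gamma$ and $\gamma'=\gamma/(uz)$. Thus the left-hand side of \eqref{eq:mixed} equals $cu(z-1)/(\nu uz+\gamma)$. Since $c\leqslant 2\nu+2$, the claim follows from
\begin{align*}
        \nu uz+\gamma-(\nu+1)(2-\gamma)(z-1)
        &=\nu\bigl((z-1)^2+1-\gamma\bigr)+\gamma-(2-\gamma)(z-1)\\
        &\geqslant (z-1)^2+1-2(z-1)\\
        &=(z-2)^2,
\end{align*}
where we used $\nu\geqslant1$. By symmetry, \eqref{eq:mixed} proves the lemma when exactly one of $\gamma,\gamma'$ is small.

Finally, suppose that both are large, and assume that $u\leqslant v$. Put $p=uv$ and $s=u+v$. We must show that $\Phi\leqslant 2/c$, where
\[
        \Phi:=\frac{1-u}{\nu+\gamma}+\frac{1-v}{\nu+\gamma'}
        =\frac{(1-p-\nu p)s+2p(\nu-1+p)}{\nu(1-p)s+\nu^2p+(1-p)^2}.
\]
Keep $p$ fixed, and let $v$ increase from $\sqrt p$, with $u=p/v$. Then $s$ increases and $\gamma=(1-p)/v$ decreases. The function $\Phi$ is monotone, being a ratio of affine functions of $s$ with positive denominator. It is therefore enough to bound $\Phi$ at the two ends of the interval on which $\gamma$ is large.

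At the first end, $u=v<1$. The Cauchy--Schwarz inequality and \eqref{eq:c} give
\[
        \frac2\Phi=\frac{\nu}{1-u}+\frac1u+1\geqslant(\sqrt\nu+1)^2+1\geqslant c .
\]
If $c\leqslant 2\nu$, then the interval is unbounded, and as $v\to\infty$ we have
\[
        \Phi\to\frac{1-p-\nu p}{\nu(1-p)}<\frac1\nu\leqslant\frac2c .
\]
If $c>2\nu$, then the second end is the point at which $\gamma=c/2-\nu\leqslant 1$. There \eqref{eq:mixed} yields
\[
        c\,\Phi\leqslant 2(1-u)+\frac{2u}{2-\gamma}\leqslant 2 .\qedhere
\]
\end{proof}

Summing the charges gives the required lower bound on the number of edges.

\begin{lemma}\label{lem:count}
Let $G$ be a graph, let $W\subseteq V(G)$, and let $\nu\geqslant 1$. Suppose that \eqref{eq:system} has a solution in positive numbers, and that every vertex of $W$ has degree at least $D$, where $1<D\leqslant\nu+2$. Then
\[
        2|E(G)|\geqslant\min\{2D-2,\ \nu+2\sqrt\nu+2\}\,|W| .
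\]
\end{lemma}

\begin{proof}
Let $c$ denote the minimum in the statement, so that \eqref{eq:c} holds. Put $u_{xy}=0$ whenever $x\in W$ is adjacent to $y\notin W$. Let each edge $xy$ send the charge $w(\gamma_x,u_{xy})$ to each of its ends $x$ that lies in $W$. Charges may be negative.

An edge with at most one end in $W$ sends a total of at most $2$. The same holds for an edge $xy$ with both ends in $W$, by Lemma~\ref{lem:edge} with $u=u_{xy}$ and $v=u_{yx}$; its hypotheses follow from the second equation in \eqref{eq:system}.

Now let $x\in W$. If $\gamma_x$ is large, then $x$ receives exactly $c$, by the first equation in \eqref{eq:system}. If $\gamma_x$ is small, put $\lambda=2/(2-\gamma_x)$, so that $0<\lambda\leqslant2$. Then $x$ receives
\begin{align*}
        2\deg x-\lambda(\deg x-\nu-\gamma_x)
        &\geqslant 2D-\lambda(D-\nu-\gamma_x)\\
        &\geqslant 2D-\lambda(2-\gamma_x)=2D-2\geqslant c .
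\end{align*}
The total charge is thus at least $c|W|$ and at most $2|E(G)|$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Let $\Gamma$ be a graph with $n$ vertices, average degree at most $d$ and algebraic connectivity $\mu_2$. Throughout, $n$ is large in terms of $d$, and implied constants depend only on $d$.

We first assume that $d\geqslant 4$. Put $b=\lfloor d/2\rfloor\geqslant 2$. There is nothing to prove if $\mu_2\leqslant b$, so suppose that $\mu_2>b$. Let $k$ be the largest integer with $k^{k^2+k+3}\leqslant n$. Then $k$ has order $\sqrt{\log n/\log\log n}$, and our aim is to show that
\begin{equation}\label{eq:aim}
        \mu_2\leqslant d-2\sqrt{d-1}+O(1/k).
\end{equation}

Apply Lemma~\ref{lem:cut} with $\Delta=k$ and $r=k^2+k$. We obtain a set $W_0$ of vertices of degree at most $k$ such that $(\Gamma,W_0)$ is $(\mu_2,k^2+k)$-positive and
\begin{equation}\label{eq:W0}
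        |W_0|\geqslant\left(1-\frac{d+1}{k}\right)n .
\end{equation}
Starting from $G_0=\Gamma$, define, for $i\in\{0,\dots,k-1\}$,
\begin{gather*}
        X_i=\{x\in W_i:\ x\text{ has degree at most $b+1$ in }G_i\},\\
        G_{i+1}=G_i-X_i,\qquad W_{i+1}=W_i\setminus X_i .
\end{gather*}
The sets $X_0,\dots,X_{k-1}$ are disjoint, so $|X_j|\leqslant n/k$ for some $j$. By Lemma~\ref{lem:peel}, the pair $(G_j,W_j)$ is $(\mu_2,k^2)$-positive, and
\begin{equation}\label{eq:edges}
        |E(\Gamma)|=|E(G_j)|+(b+1)\sum_{i<j}|X_i| .
\end{equation}

The pair $(G_j,W_{j+1})$ is also $(\mu_2,k^2)$-positive, and the degree in $G_j$ of every vertex of $W_{j+1}$ lies between $b+2$ and $k$. By Lemma~\ref{lem:schur}, the system \eqref{eq:system} for this pair has a positive solution with
\[
        \nu=\mu_2-2/k>1 .
\]
Put $D=b+2-2/k$. Since $\mu_2>b$, we have $D\leqslant\nu+2$. Lemma~\ref{lem:count} now gives $2|E(G_j)|\geqslant c|W_{j+1}|$, where
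\[
        c=\min\{2b+2-4/k,\ \nu+2\sqrt\nu+2\}.
\]
Combining this with \eqref{eq:W0} and \eqref{eq:edges}, and using $c\leqslant 2(b+1)$, we obtain
\[
        dn\geqslant 2|E(\Gamma)|
        \geqslant c\Bigl(|W_{j+1}|+\sum_{i<j}|X_i|\Bigr)
        =c\bigl(|W_0|-|X_j|\bigr)
        \geqslant c\left(1-\frac{d+2}{k}\right)n .
\]
Hence $c\leqslant d+O(1/k)$. But $2b+2-d$ is a positive constant, so for large $n$ the minimum defining $c$ is attained by its second term. Therefore
\[
        (\sqrt\nu+1)^2+1\leqslant d+O(1/k).
\]
It follows that $\nu\leqslant(\sqrt{d-1}-1)^2+O(1/k)$, which is \eqref{eq:aim}.

It remains to treat $2\leqslant d<4$. Add to $\Gamma$ a new vertex adjacent to all the others. The resulting graph has algebraic connectivity $\mu_2+1$ and average degree at most $d'=d+2$. Here $4\leqslant d'<6$, so $\lfloor d'/2\rfloor=2$ and $d'-2\sqrt{d'-1}<6-2\sqrt5<2$. The case already proved shows that $\mu_2+1\leqslant 2$ for large $n$. Thus $\mu_2\leqslant\lfloor d/2\rfloor$, and Theorem~\ref{thm:main} is proved.\qed

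\begin{proof}[Proof of Corollary~\ref{cor:main}]
For an integer $d\geqslant 2$, the number $d-2\sqrt{d-1}$ is less than $\lfloor d/2\rfloor$ if $d\leqslant 12$ or $d=14$, and greater than $\lfloor d/2\rfloor$ otherwise. So (i), (ii) and the case $b\leqslant 7$ of (iii) follow from Theorem~\ref{thm:main} and the two constructions in the introduction.

Now let $b\geqslant 8$ and $d=2b$. We delete $b^2$ edges from a $d$-regular graph while keeping its algebraic connectivity above $b$. Choose $\theta$ and $\theta'$ with
\[
        b<\theta<\theta'<d-2\sqrt{d-1},
\]
and choose a polynomial $P$ with $|P(t)-1/(t-\theta)|\leqslant 1/8$ on $[\theta',2d]$. Fix an integer $R$ greater than the degree of $P$.

A random $d$-regular graph has a bounded expected number of cycles of each fixed length \cite{Bollobas}. Together with Friedman's theorem, this gives, for all large $n$, a $d$-regular graph $G$ on $n$ vertices with $\mu_2(G)\geqslant\theta'$ that has $b^2$ edges whose $R$-neighbourhoods are disjoint and induce trees. Let $B$ be the matrix with one column $\mathbf e_x-\mathbf e_y$ for each chosen edge $xy$. Its columns are orthogonal to $\mathbf 1$, and $B^\T B=2I$. Deleting the chosen edges leaves a graph with $b(n-b)$ edges and Laplacian matrix $L(G)-BB^\T$.

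The restriction $N$ of $L(G)-\theta I$ to $\mathbf 1^\perp$ is positive definite. By taking Schur complements, we see that $N-BB^\T$ is positive definite on $\mathbf 1^\perp$ provided that $\|B^\T N^{-1}B\|<1$. To check this inequality, let $\mathcal L$ be the Laplacian of the infinite $d$-regular tree. Its spectrum is $[d-2\sqrt{d-1},\,d+2\sqrt{d-1}]$ \cite{Kesten}. Put $g=\mathbf e_x-\mathbf e_y$ for an edge $xy$ of the tree. By the choice of edges, $B^\T P(L(G))B=(g^\T P(\mathcal L)g)I$. Using the approximation by $P$ once in $G$ and once in the tree, we get
\[
        \|B^\T N^{-1}B\|\leqslant g^\T(\mathcal L-\theta I)^{-1}g+\tfrac14+\tfrac14 .
\]

Let $\alpha>\sqrt{d-1}>3$ be the larger root of $\alpha+(d-1)/\alpha=d-\theta$. At distance $i$ from the edge $xy$, let $f$ take the value $\alpha^{-i}$ on the side of $x$ and $-\alpha^{-i}$ on the side of $y$. Then $f$ is square-summable and $(\mathcal L-\theta I)f=(\alpha+1)g$. Hence
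\[
        g^\T(\mathcal L-\theta I)^{-1}g=\frac{2}{\alpha+1}<\frac12 .
\]
Thus $\|B^\T N^{-1}B\|<1$, and so $a(n,b(n-b))\geqslant\theta>b$.
\end{proof}

\end{document}
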